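# Pre-cohesion does not imply local connectedness, but cohesion does

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawvere and Menni asked in 2015 whether every pre-cohesive geometric morphism is locally connected. We show that the answer is no. There are sufficiently cohesive counterexamples over simplicial sets, and over every Grothendieck topos with a tiny object that is not subterminal. They can be described by regarding internal suplattices as modules on a quantaloid of relations, and then restricting scalars. In the other direction, Lawvere's Continuity axiom forces local connectedness over any elementary base. Finally, Continuity and Sufficient Cohesion force the base to satisfy the internal axiom of choice. Lawvere and Menni had proved this assuming Stable Connected Codiscreteness.

## 1. Introduction

Toposes are elementary unless called Grothendieck. Following [L2, LM], a geometric morphism $p:\mathcal E\to\mathcal S$ is **pre-cohesive** if there are adjunctions
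$$p_!\dashv p^*\dashv p_*\dashv p^!$$
such that $p^*$ is fully faithful, $p_!$ preserves finite products, and the canonical map $\theta:p_*\to p_!$ from points to pieces is epic. A pre-cohesive morphism is:

- **cohesive** if it satisfies *Continuity*: the canonical map $p_!(X^{p^*A})\to(p_!X)^A$ is always invertible;
- **sufficiently cohesive** if $p_!\Omega_{\mathcal E}=1$ (see [L2, Proposition 4]);
- **locally connected**, or molecular [BP], if for all $X\to p^*B$ and $T\to B$ the following canonical map is invertible:
$$p_!(X\times_{p^*B}p^*T)\longrightarrow p_!X\times_BT. \tag{1}$$

Local connectedness makes pre-cohesion stable under slicing over the base [LM, Corollary 10.4]. Immediately after that corollary, Lawvere and Menni raised the following question.

> Is every pre-cohesive geometric morphism locally connected?

### Previous results

Two examples come close to a negative answer.

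- Hemelaer and Rogers [HR] found an essential, hyperconnected, local morphism that is not locally connected. Its $p_!$ does not preserve finite products.
- Garner and Streicher [GS] found essential, local morphisms with product-preserving $p_!$ that are not locally connected. These are not hyperconnected, so $\theta$ is not epic. They expected the question to have a negative answer.

The answer is known to be positive over Boolean bases (Menni [M]), and over sheaves on Jacobson spaces and the more general weakly Jacobson toposes (Hemelaer [H]). Hemelaer shows that over all these bases it is enough for $p^*$ to be cartesian closed.

The main theorem of [LM] states that the base of a cohesive morphism satisfies the internal axiom of choice, provided the morphism satisfies *Stable Connected Codiscreteness*. That condition was introduced there as an apparent strengthening of Sufficient Cohesion.

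### New results

An object $I$ is *tiny* if $(-)^I$ has a right adjoint.

**Theorem A.** *There is a pre-cohesive morphism between presheaf toposes that is not locally connected. Moreover, each of the following is the codomain of a sufficiently cohesive, pre-cohesive morphism of Grothendieck toposes that is not locally connected:*

1. *the topos of simplicial sets;*
2. *any Grothendieck topos with a tiny object that is not subterminal;*
3. *the étendue described in §5.3.*

**Theorem B.** *Over a Grothendieck topos generated by decidable objects, such as a localic topos, every pre-cohesive morphism is locally connected. If $\mathcal D$ is a small category with binary products, then every pre-cohesive morphism into $\mathrm{PSh}(\mathcal D)$ is locally connected if and only if $\mathcal D$ is a preorder.*

**Theorem C.** *Every cohesive morphism between elementary toposes is locally connected.*

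**Theorem D.** *If $p:\mathcal E\to\mathcal S$ is cohesive and sufficiently cohesive, then $\mathcal S$ satisfies the internal axiom of choice.*

### Method

Section 3 takes its module viewpoint from Stubbe's principle that "$\mathcal Q$-modules are $\mathcal Q$-suplattices" [S], which extends work of Joyal–Tierney [JT] and Pitts [P]. It expresses internal cocompleteness as the external action of a quantaloid.

The relation "lying in the same piece" takes values in an internal suplattice of equivalence relations, hence in a module on a quantaloid $\mathcal Q$ of relations. Local connectedness says that it defines a $\mathcal Q$-linear map. Pre-cohesion gives linearity only over a subquantaloid $\mathcal Q_0$ (§3). Conversely, every $\mathcal Q_0$-linear endomorphism of $\Omega$ that is not $\mathcal Q$-linear produces a counterexample (§4). Section 5 exhibits such endomorphisms, and §6 treats Continuity.

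## 2. Points, pieces and a first counterexample

Let $p$ be pre-cohesive, and identify $p_*p^*$ and $p_!p^*$ with the identity. Then $\theta_X$ is $p_*$ applied to the unit $X\to p^*p_!X$. Since $\theta_X$ is epic, we have:

**(P)** The assignment $g\mapsto p_*g$ is a bijection from maps $X\to p^*A$ to those maps $p_*X\to A$ that factor through $\theta_X$.

Fix $X\to p^*B$ and put $P=p_*X$, an object over $B$. For $T\to B$ write
$$X_T=X\times_{p^*B}p^*T,\qquad P_T=P\times_BT=p_*X_T.$$
Let $R_T\subseteq P_T\times_TP_T$ be the kernel pair of $\theta_{X_T}$.

**Lemma 2.1.** *For $u:T'\to T$ over $B$ we have $R_{T'}\le u^*R_T$, with equality if $u$ is a projection $T\times K\to T$. The morphism $p$ is locally connected if and only if equality holds for all $X\to p^*B$ and all $u$.*

*Proof.* The composite
$$P_{T'}\xrightarrow{\ \theta\ }p_!X_{T'}\longrightarrow p_!X_T\times_TT'$$
is the pullback of $\theta_{X_T}$ along $u$. It is therefore epic, with kernel pair $u^*R_T$. The first arrow is epic with kernel pair $R_{T'}$. This gives the inequality, and shows that equality holds exactly when the second arrow is invertible. That arrow is the general instance of (1). It is invertible for projections because $p_!$ preserves products. ∎

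The next example already answers the question. Like those of [GS], it comes from a reflection of small categories. The additional feature is that the units of the reflection split.

**Proposition 2.2.** *Let $\mathcal C$ be a skeleton of the category of finite groups $H$ for which $H\to H^{\mathrm{ab}}$ has a homomorphic section. Let $\mathcal D\subseteq\mathcal C$ consist of the abelian groups. Abelianization induces a pre-cohesive morphism $\mathrm{PSh}(\mathcal C)\to\mathrm{PSh}(\mathcal D)$ that is not locally connected.*

*Proof.* Let $F:\mathcal C\to\mathcal D$ be abelianization and $G$ the inclusion, so that $F\dashv G$ and $FG\cong1$. Restriction and Kan extension give
$$p_!=F_!\ \dashv\ p^*=F^*\ \dashv\ p_*=G^*\ \dashv\ p^!=G_*,$$
with $p^*$ fully faithful. On representables, $p_!(yH)=y(H^{\mathrm{ab}})$ and $p^*(yA)=yA$.

The category $\mathcal C$ has finite products and $F$ preserves them. Products of presheaves preserve colimits in each variable, so $p_!$ preserves finite products.

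At $yH$, the map $\theta$ has components $\mathrm{Hom}(A,H)\to\mathrm{Hom}(A,H^{\mathrm{ab}})$. These are surjective because $H\to H^{\mathrm{ab}}$ splits. Both $p_*$ and $p_!$ preserve colimits, so $\theta$ is epic at every object. Thus $p$ is pre-cohesive.

The symmetric group $S_3$ lies in $\mathcal C$, and its abelianization $S_3\to C_2$ has kernel $C_3$. For $X=yS_3$, $B=yC_2$ and $T=y1$, the map (1) is $yC_3\to1$. This is not invertible. ∎

## 3. Restriction of scalars

In §§3–5, $\mathcal S$ is a Grothendieck topos, and a *cover* is a jointly epimorphic family.

An internal suplattice $M$ in $\mathcal S/B$ has a complete lattice $M(T)$ of sections over each $T\to B$. Restriction $u^*$ along a map $u$ preserves joins and has a left adjoint $\exists_u$. These adjoints satisfy the Beck–Chevalley condition for pullback squares. Let a relation $T\xleftarrow{u}Z\xrightarrow{v}T'$ act by $\exists_vu^*$. This makes $M$ a module on the quantaloid $\mathcal Q=\mathrm{Rel}(\mathcal S/B)$.

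We need only two examples:

- $\Omega$, where $\Omega(T)=\mathrm{Sub}(T)$;
- $\mathrm{Eq}(P)$ for $P\to B$, whose sections over $T$ are the equivalence relations on $P_T$ in $\mathcal S/T$. Here $\exists_u$ takes the equivalence relation generated by the image.

Note that $\mathrm{Eq}(B+B)\cong\Omega$.

**Definition 3.1.** A *quasi-element* of $M$ is a family $m_T\in M(T)$, indexed by the objects of $\mathcal S/B$, such that:

- **(Q1)** $m_T=\bigvee_i\exists_{u_i}m_{T_i}$ for every cover $(u_i:T_i\to T)$;
- **(Q2)** $m_{T\times K}=\pi^*m_T$ for every $K\in\mathcal S$, where $\pi:T\times K\to T$ is the projection.

For any $u:T'\to T$, applying (Q1) to the cover $\{1_T,u\}$ gives
$$m_{T'}\le u^*m_T. \tag{2}$$
We call $m$ *stable* if (2) is always an equality.

In terms of modules, let $\mathcal Q_0\subseteq\mathcal Q$ be generated by all maps and by the converses of the projections in (Q2). Quasi-elements are exactly the $\mathcal Q_0$-module maps $\varphi:\Omega\to M$, through
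$$m_T=\varphi_T(T),\qquad \varphi_T(V)=\exists_{V\hookrightarrow T}\,m_V.$$
Indeed, (Q1) says that $\varphi$ preserves joins and commutes with each $\exists_u$. By Beck–Chevalley, (Q2) says that it commutes with each $\pi^*$. Stability says that it commutes with every $u^*$. So the stable quasi-elements are the $\mathcal Q$-module maps, that is, the internal suplattice morphisms.

**Theorem 3.2.** *Each of the following conditions on $\mathcal S$ implies the next.*

- **(a)** *For every $P\to B$, every quasi-element of $\mathrm{Eq}(P)$ is stable.*
- **(b)** *Every pre-cohesive morphism into $\mathcal S$ is locally connected.*
- **(c)** *For every $B$, every quasi-element of $\Omega$ in $\mathcal S/B$ is stable.*

*If (c) fails, then (b) has a sufficiently cohesive counterexample whose domain is a Grothendieck topos. The domain can be chosen to be a presheaf topos if $\mathcal S$ is one.*

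*Proof of (a)⇒(b).* By Lemma 2.1 it suffices to show that $(R_T)$ satisfies (Q1). For a cover $(u_i:T_i\to T)$ put $R'=\bigvee_i\exists_{u_i}R_{T_i}$, so that $R'\le R_T$. Let $h:P_T\to A$ be the quotient by $R'$.

By (P), the restriction of $h$ to $P_{T_i}$ is $p_*g_i$ for a unique $g_i:X_{T_i}\to p^*A$. By (P) again, $g_i$ and $g_j$ agree on $X_{T_i\times_TT_j}$. The functor $T\mapsto X_T$ preserves colimits, so the $g_i$ glue to a map $g:X_T\to p^*A$. Since the $P_{T_i}$ cover $P_T$, we have $p_*g=h$. Hence $R_T\le R'$. ∎

The remaining assertions are proved in §4.

**Lemma 3.3.** *Let $m$ be a quasi-element.*

1. *If (2) is an equality whenever $T$ belongs to a fixed generating family of $\mathcal S$, then $m$ is stable.*
2. *If $T$ is decidable in $\mathcal S$, then (2) is an equality.*

*Proof.* For the first assertion, take any $u:T'\to T$ and cover $T$ by maps $u_i:T_i\to T$ from generators. Let $T_i'=T'\times_TT_i$, with projections $u_i'$ to $T'$ and $v_i$ to $T_i$. Then
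$$u^*m_T=\bigvee_i u^*\exists_{u_i}m_{T_i}=\bigvee_i\exists_{u'_i}v_i^*m_{T_i}=\bigvee_i\exists_{u_i'}m_{T_i'}=m_{T'}.$$

For the second, the graph $\gamma=(u,1):T'\to T\times T'$ has a complement $\gamma':T''\to T\times T'$. By (Q2), (Q1) and Beck–Chevalley,
$$u^*m_T=\gamma^*m_{T\times T'}=\gamma^*\exists_\gamma m_{T'}\vee\gamma^*\exists_{\gamma'}m_{T''}=m_{T'}.\qquad∎$$

## 4. The topos associated with a quasi-element

Let $L$ be a quasi-element of $\Omega$ in $\mathcal S/B$. Write $L(b)\subseteq T$ for its value at $b:T\to B$. By (2), any $u:T'\to T$ maps $L(bu)$ into $L(b)$.

Choose a small full generating subcategory $\mathcal D\subseteq\mathcal S$. With the topology of covers, $\mathcal S\simeq\mathrm{Sh}(\mathcal D)$ by the comparison lemma [J2, C2.2]. If $\mathcal S$ is a presheaf topos, take $\mathcal D$ to consist of the representables, so that the topology is trivial.

The idea is to adjoin an edge over each $b:T\to B$. Its source is defined on all of $T$, but its target is defined only on $L(b)$.

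### 4.1. The site

The category $\mathcal C$ has an object $T$ for each $T\in\mathcal D$, and an object $[b]$ for each $b:T\to B$ with $T\in\mathcal D$. Put $FT=T$ and $F[b]=T$.

An arrow $c'\to c$ is a pair $(u,\alpha)$, with $u:Fc'\to Fc$ and $\alpha\in\{0,1,\iota\}$, subject to these rules:

- $\alpha=0$ is always allowed;
- $\alpha=1$ is allowed when $c=[b]$ and $u$ factors through $L(b)$;
- $\alpha=\iota$ is allowed when $c=[b]$ and $c'=[bu]$.

Composition is $(u,\alpha)(v,\beta)=(uv,\alpha\beta)$, using the monoid law
$$0\beta=0,\qquad1\beta=1,\qquad\iota\beta=\beta.$$
Composites obey the rules. The only case needing comment is $(u,\iota)(v,1)$, where we use that $u$ maps $L(bu)$ into $L(b)$. The identities are $(\mathrm{id},0)$ on $T$ and $(\mathrm{id},\iota)$ on $[b]$.

The functor $F:\mathcal C\to\mathcal D$ has a right adjoint $G$, given by $GT=T$ and $Gu=(u,0)$. We have $FG=1$.

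For an arrow $u:T'\to Fc$ of $\mathcal D$, define its *lift* $\hat u$ to be $(u,\iota):[bu]\to[b]$ if $c=[b]$, and $(u,0):T'\to T$ if $c=T$. Lifts compose. Declare a sieve $\Sigma$ on $c$ to be covering when $\Sigma_0=\{u\mid\hat u\in\Sigma\}$ covers $Fc$.

**Lemma 4.1.** *Let $\Sigma$ cover $c$, and let $(u,\alpha):c'\to c$. There is a cover of $Fc'$ by arrows $v$ of $\mathcal D$, each satisfying*
$$(u,\alpha)\,\hat v=\hat u_i\,(w,\alpha)$$
*for some $u_i\in\Sigma_0$ and some arrow $(w,\alpha)$ of $\mathcal C$.*

*Proof.* If $\alpha\neq1$, choose a cover on which $uv=u_iw$ with $u_i\in\Sigma_0$. If $\alpha=1$, then $u$ factors through $L(b)$, which is covered by the $L(bu_i)$ by (Q1). So we can also arrange that $w$ factors through $L(bu_i)$. ∎

This is the pullback axiom for a Grothendieck topology. The maximality and transitivity axioms follow from those of $\mathcal D$, since lifts compose. Put $\mathcal E=\mathrm{Sh}(\mathcal C)$. If the topology on $\mathcal D$ is trivial, so is the topology on $\mathcal C$.

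### 4.2. The adjoints

On presheaves we have $F_!\dashv F^*\dashv G^*\dashv G_*$. We check that the last three functors preserve sheaves.

*The functor $F^*$.* Let $A$ be a sheaf, and let $(a_f)_{f\in\Sigma}$ be a matching family for $F^*A$ on a covering sieve of $c$. The elements $a_{\hat u}$, for $u\in\Sigma_0$, glue to a unique $a\in A(Fc)$. For any $f=(u,\alpha)\in\Sigma$, Lemma 4.1 shows that $a_f$ and $a\cdot u$ agree on a cover. They are therefore equal.

*The functor $G^*$.* If $\Sigma_0$ is a covering sieve on $T$, then $F^*\Sigma_0\subseteq F^*yT=yGT$ is a covering sieve on $GT$. Now use $F^*\dashv G^*$.

*The functor $G_*$.* If $\Sigma$ covers $c$, the inclusion $G^*\Sigma\subseteq G^*yc$ is locally surjective by Lemma 4.1. Now use $G^*\dashv G_*$.

We obtain a geometric morphism $p:\mathcal E\to\mathcal S$ with $p^*=F^*$, $p_*=G^*$ and $p^!=G_*$. The further left adjoint $p_!$ is $F_!$ followed by sheafification. Since $FG=1$, the functor $p^*$ is fully faithful. In particular $p_!1=1$.

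**Lemma 4.2.** *Let $X$ be a presheaf on $\mathcal C$ and let $A\in\mathcal S$. Restriction along $G$ identifies maps $X\to F^*A$ with those maps $h:G^*X\to A$ that satisfy*
$$h(x\cdot(u,0))=h(x\cdot(u,1)) \tag{3}$$
*for all $x\in X[b]$ and all arrows $(u,1):T'\to[b]$ with $T'\in\mathcal D$.*

*Proof.* Let $z_c=(\mathrm{id},0):GFc\to c$. An extension of $h$ must send $x\in X(c)$ to $h(x\cdot z_c)$. Naturality of this formula along $f=(u,\alpha):c'\to c$ says that
$$h(x\cdot fz_{c'})=h(x\cdot(u,0)).$$
If $\alpha\ne1$, then $fz_{c'}=(u,0)$ and there is nothing to check. If $\alpha=1$, the equation is (3). ∎

In particular, a map out of $p_!X$ is determined by its composite with $\theta_X$. So $\theta_X$ is epic, and a map $p_*X\to A$ factors through $\theta_X$ exactly when it satisfies (3).

### 4.3. Products

We first show that $p_!(X\times p^*K)\to p_!X\times K$ is invertible. It suffices to show that any $h:p_*X\times K\to A$ satisfying (3) for $X\times p^*K$ factors through $\theta_X\times1$. Equivalently, its transpose $p_*X\to A^K$ must satisfy (3) for $X$. This amounts to
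$$h(x\cdot(u,0),k)=h(x\cdot(u,1),k) \tag{4}$$
for $b:T\to B$, $x\in X[b]$, $k:T'\to K$, and $u:T'\to T$ factoring through $L(b)$.

Cover $T\times K$ by maps $(u_i,k_i):T_i\to T\times K$ with $T_i\in\mathcal D$. By (Q2) and (Q1), the $L(bu_i)$ cover $L(b)\times K$. Equation (4) can be checked on a cover of $T'$. So we may assume that $(u,k)=(u_i,k_i)w$ with $w$ factoring through $L(bu_i)$. Then (4) is (3) applied to $w$ and to the element
$$(x\cdot(u_i,\iota),\,k_i)\in(X\times p^*K)[bu_i].$$

Now let $X,Y\in\mathcal E$; for this step compare [J3, Proposition 2.7]. The counit $p^*p_*Y\to Y$ is inverted by $p_*$. By naturality of $\theta$ and the case just proved, $\theta_{X\times Y}$ factors through $\theta_X\times1$. Symmetrically, it factors through $1\times\theta_Y$. The kernel pairs of these two maps generate that of $\theta_X\times\theta_Y$. Hence $\theta_{X\times Y}$ factors through $\theta_X\times\theta_Y$, and the factorization is inverse to $p_!(X\times Y)\to p_!X\times p_!Y$.

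Thus $p$ is pre-cohesive.

### 4.4. If $p$ is locally connected, then $L$ is stable

Let $b:T\to B$ with $T\in\mathcal D$, and let $u:T'\to T$ be any map in $\mathcal S$. By Lemma 3.3 it suffices to prove $u^*L(b)\le L(bu)$.

Consider the presheaves
$$Y=y[b],\qquad Y'=Y\times_{F^*T}F^*T',$$
where $Y\to F^*T$ sends $(w,\alpha)$ to $w$. If $X$ is the sheafification of $Y$, then $X_{T'}$ is the sheafification of $Y'$. By Yoneda, $p_!X\to T$ is invertible. By local connectedness, so is $p_!X_{T'}\to T'$. Therefore every map $Y'\to F^*A$ with $A\in\mathcal S$ factors through $F^*T'$.

An element of $Y'(c)$ is a pair $(t,\alpha)$, where $t:Fc\to T'$ and $(ut,\alpha)$ is an arrow $c\to[b]$. Let $j_0,j_1:T'\to A$ be the cokernel pair of $L(bu)\hookrightarrow T'$. Only the labels $0$ and $1$ occur in $G^*Y'$, so we can define
$$h:G^*Y'\to A,\qquad h(t,\alpha)=j_\alpha t.$$

We check (3) for $x=(t,\alpha)\in Y'[b']$ and $v$ factoring through $L(b')$. If $\alpha\neq\iota$, then $x\cdot(v,0)=x\cdot(v,1)$. If $\alpha=\iota$, then $b'=but$, so $tv$ factors through $L(bu)$ and $j_0tv=j_1tv$.

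Thus $h$ extends to a map $Y'\to F^*A$, and so $h(t,\alpha)$ depends only on $t$. Suppose $t:T''\to T'$, with $T''\in\mathcal D$, factors through $u^*L(b)$. Then both $(t,0)$ and $(t,1)$ lie in $Y'(T'')$, so $j_0t=j_1t$. Hence $t$ factors through $L(bu)$, the equalizer of $j_0$ and $j_1$. This proves (b)⇒(c).

### 4.5. Sufficient cohesion

Suppose $L$ is not stable. An object over $B+1$ decomposes as $T_B+T_1$. Assigning to it the subobject $L_{T_B}+T_1$ defines an unstable quasi-element over $B+1$. Apply the construction to this quasi-element instead.

For $T\in\mathcal D$, let $b:T\to B+1$ factor through the second summand, and let $X$ be the sheafification of $y[b]$. Now $L(b)=T$, so $(\mathrm{id},0)$ and $(\mathrm{id},1)$ give two maps $p^*T\to X$. They have disjoint images, and $p_!$ sends both to the identity of $T$.

Compose them with the characteristic map of the image of the second. This shows that $p_!\bot,p_!\top:1\to p_!\Omega_{\mathcal E}$ agree on every generator $T$, so they are equal. Since $p_!$ preserves finite products, $p_!\Omega_{\mathcal E}$ is a bounded lattice whose top and bottom coincide. Hence it is terminal.

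This completes the proof of Theorem 3.2. ∎

## 5. Unstable quasi-elements

### 5.1. Simplicial sets

Let $\mathcal D$ be a small category, not a groupoid, in which every arrow is a split monomorphism followed by a split epimorphism. The simplex category is an example: factor a monotone map by inserting into its domain one new point for each omitted value.

Some arrow $f:d'\to d$ is not a split epimorphism. Let $B=yd$, and let $U\subsetneq B$ be the sieve generated by $f$. For $T\to B$ define
$$L_T=\{\,t\cdot u\mid t\text{ is an element of }T\text{ not lying over }U\,\}.$$
This is the co-Heyting complement of the inverse image of $U$. Its compatibility with products is the idea behind Lawvere's Leibniz rule [L1].

Covers of presheaves are jointly surjective on elements, so (Q1) holds.

For (Q2), clearly $L_{T\times K}\subseteq L_T\times K$. Conversely, take $(t\cdot u,k)$ with $t$ not over $U$. Write $u=\sigma\mu$, where $\sigma$ is a split epimorphism and $\rho\mu=1$. Then $t\cdot\sigma$ is not over $U$, and
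$$(t\cdot u,k)=(t\cdot\sigma,\,k\cdot\rho)\cdot\mu\in L_{T\times K}.$$

Finally, $L_B=B$ while $L_U=\varnothing\neq U$. So $L$ is not stable.

### 5.2. Tiny objects

Let $I$ be tiny and put $B=I\times I$. For $b:T\to B$ define, in the internal language,
$$\Phi(T)=\{(g,i)\in T^I\times I\mid\forall z\in I.\ b(g(z))=(i,z)\}.$$
Let $L_T$ be the image of the natural map $\Phi(T)\to T$ given by $(g,i)\mapsto g(i)$.

The functor $\Phi$ is $(-)^I$ followed by pullback along a fixed map $I\to B^I$. It therefore preserves covers, which gives (Q1). We have $\Phi(T\times K)=\Phi(T)\times K^I$, and constant functions show that $L_{T\times K}=L_T\times K$. This is (Q2).

The subobject $L_B$ is the diagonal $\delta:I\to B$. On the other hand,
$$L(\delta)=\{i\in I\mid\forall z\in I.\ z=i\}.$$
Stability would give $L(\delta)=\delta^*L_B=I$, making $I$ subterminal.

This applies, for instance, to the standard models of synthetic differential geometry, in which the object of square-zero infinitesimals is tiny [MR, Appendix 4].

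### 5.3. An étendue

Let $Z$ be the real line with open sets $(-\infty,a)$, for $-\infty\le a\le\infty$. Increasing bijections of $\mathbb R$ are homeomorphisms of $Z$, and their germs form an étale groupoid. Let $\mathcal S$ be the topos of equivariant sheaves on this groupoid, and let $B$ be the sheaf of arrows. Then $B$ is well supported and $\mathcal S/B\simeq\mathrm{Sh}(Z)$. Under this equivalence, $K\mapsto K\times B$ forgets the action.

For a sheaf $T$ on $Z$, restriction gives maps of stalks $T_{x+1}\to T_x$. Let $(L_T)_x$ be the image. These images form a subsheaf, generated by the restrictions to $(-\infty,a-1)$ of sections over $(-\infty,a)$. Covers are jointly surjective on stalks, so (Q1) holds.

For (Q2) it suffices that $K_{x+1}\to K_x$ be surjective for every equivariant sheaf $K$. Represent $k\in K_x$ by a section $s$ over $(-\infty,x+2\varepsilon)$, with $0<\varepsilon<1$. Choose an increasing bijection $g$ that fixes $(-\infty,x+\varepsilon)$ pointwise and sends $x+2\varepsilon$ to $x+2$. Then $g\cdot s$ is a section over $(-\infty,x+2)$ with germ $k$ at $x$.

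Finally, $L_Z=Z$ but $L_{(-\infty,0)}=(-\infty,-1)$. So $L$ is not stable.

### 5.4. Proofs of Theorems A and B

Theorem A follows from Proposition 2.2, Theorem 3.2 and §§5.1–5.3.

If $\mathcal S$ is generated by decidable objects, Lemma 3.3 gives condition (a) of Theorem 3.2, and hence (b). Subterminal objects are decidable, so this covers localic toposes, including presheaves on a preorder.

If $\mathcal D$ has binary products, then $X^{yd}=X(-\times d)$, so every representable is tiny. If $\mathcal D$ is not a preorder, some representable is not subterminal, and Theorem A applies. This proves Theorem B. ∎

Together with §5.3, Theorem B shows that condition (b) can fail for $\mathcal S$ while holding for $\mathcal S/B$ with $B$ well supported.

## 6. Consequences of Continuity

Now let $p:\mathcal E\to\mathcal S$ be a cohesive morphism of elementary toposes. We use the internal language of $\mathcal S$, and write $\Omega$ for $\Omega_{\mathcal S}$.

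**Lemma 6.1.** *Let $q:A\to Q$ be the pushout of $\theta_X$ along any map $g:p_*X\to A$. Then $q^C:A^C\to Q^C$ is epic for every $C\in\mathcal S$.*

*Proof.* Let $Y$ be the pushout of
$$X\longleftarrow p^*p_*X\xrightarrow{\ p^*g\ }p^*A,$$
where the left arrow is the counit. Both $p_*$ and $p_!$ preserve pushouts. They send the counit to the identity and to $\theta_X$, respectively. Hence $p_*Y=A$, $p_!Y=Q$ and $\theta_Y=q$.

Let $\lambda:p_*(Y^{p^*C})\to A^C$ and $\kappa:p_!(Y^{p^*C})\to Q^C$ be the transposes of $p_*(\mathrm{ev})$ and $p_!(\mathrm{ev})$. Naturality of $\theta$ gives
$$q^C\circ\lambda=\kappa\circ\theta_{Y^{p^*C}}.$$
The right side is epic by Continuity. So $q^C$ is epic. ∎

The next lemma adapts Diaconescu's argument [D]. In the terminology of [J1], it says that equality of two points in the same piece is a *widespread* truth value.

**Lemma 6.2.** *For every $X$, the following holds in $\mathcal S$. If $x,y\in p_*X$ and $\theta_Xx=\theta_Xy$, then*
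$$\forall\omega\in\Omega.\quad\omega\vee(\omega\Rightarrow x=y).$$

*Proof.* Put $P=p_*X$. Let $q:P\times\Omega\to Q$ be the pushout of $\theta_X$ along $z\mapsto(z,\top)$. Its kernel pair is given by
$$(z,\omega)\sim(z',\omega')\iff\omega=\omega'\ \wedge\ \bigl(z=z'\vee(\omega\wedge\theta_Xz=\theta_Xz')\bigr).$$
Indeed, this is an equivalence relation, and it is the union of the diagonal with the identifications imposed by the pushout.

By Lemma 6.1 with $C=Q$, there exists internally a section $\sigma$ of $q$. Fix $\omega$. Since $\sigma q(x,\omega)\sim(x,\omega)$, either $\omega$ holds or $\sigma q(x,\omega)=(x,\omega)$. The same is true for $y$.

So either $\omega$ holds, or both equations hold. In the second case, $\omega$ implies $q(x,\omega)=q(y,\omega)$, and applying $\sigma$ gives $x=y$. ∎

### Proof of Theorem C

We use the notation of §2. Every $u:T'\to T$ is the monomorphism $(u,1):T'\to T\times T'$ followed by a projection. By Lemma 2.1, it therefore suffices to treat an arbitrary $X\to p^*B$ and a subobject $U\subseteq B$.

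Write $\theta_U$ for $\theta_{X_U}$, and put
$$K=\{(x,y)\in P_U\times P_U\mid\theta_Xx=\theta_Xy\}.$$
We must show that $\theta_Ux=\theta_Uy$ for $(x,y)\in K$. Define
$$W=\{(b,x,y)\in B\times K\mid b\in U\Rightarrow x=y\}.$$
Lemma 6.2, with $\omega$ the truth value of $b\in U$, gives
$$(U\times K)\cup W=B\times K.$$
Thus $Z=X\times p^*K$, which lies over $p^*(B\times K)$, is the union of its subobjects $Z_{U\times K}=X_U\times p^*K$ and $Z_W$.

On the first subobject, consider the composite
$$X_U\times p^*K\longrightarrow p^*(p_!X_U\times K)\xrightarrow{\ p^*\psi\ }p^*\Omega,$$
where the first arrow comes from the unit and
$$\psi(c,x,y)=\bigl(c=\theta_Ux\ \vee\ x=y\bigr).$$
On $Z_W$, take the constant map $p^*\top$. Over $(U\times K)\cap W$ we have $x=y$, so the two maps agree on the intersection. A union of two subobjects is the pushout over their intersection, so the maps glue to $g:Z\to p^*\Omega$.

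By (P) and preservation of products, $p_*g:P\times K\to\Omega$ factors through $\theta_X\times1$. For $(x,y)\in K$ it follows that
$$p_*g\bigl(y,(x,y)\bigr)=p_*g\bigl(x,(x,y)\bigr)=\top.$$
The left side is the truth value of $\theta_Uy=\theta_Ux\ \vee\ x=y$. Either disjunct gives $\theta_Ux=\theta_Uy$. ∎

By [LM, Corollary 10.4], every slice $\mathcal E/p^*B\to\mathcal S/B$ of a cohesive morphism is therefore pre-cohesive.

### Proof of Theorem D

Put $P=p_*\Omega_{\mathcal E}$. Its two global elements $\top$ and $\bot$ are disjoint, since $p_*$ preserves equalizers and the initial object. They lie in the same piece, since $p_!\Omega_{\mathcal E}=1$. Lemma 6.2 gives $\omega\vee\neg\omega$ for all $\omega$, so $\mathcal S$ is Boolean. In particular there is a map $\chi:P\to2$ with $\chi(\bot)=0$ and $\chi(\top)=1$.

Let $e:A\to A'$ be any epimorphism in $\mathcal S$, with kernel pair $K\subseteq A\times A$. For $X=\Omega_{\mathcal E}\times p^*K$, the map $\theta_X$ is the projection $P\times K\to K$. Define
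$$g:P\times K\to A,\qquad g\bigl(z,(a_0,a_1)\bigr)=a_{\chi(z)}.$$
For a map $f$ out of $A$, the composite $fg$ factors through the projection exactly when $f$ coequalizes $K\rightrightarrows A$. So the pushout of $\theta_X$ along $g$ is $e$.

By Lemma 6.1, $e^C$ is epic for every $C$. Thus every functor $(-)^C$ preserves epimorphisms, which is the internal axiom of choice. ∎

**A remaining question.** We have not determined whether the implications in Theorem 3.2 reverse for every Grothendieck topos. By §5.4, they do for presheaves on a category with binary products.
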